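# Small Novikov windows by averaging: a short proof of Groman's theorem on indicator functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groman proved that, in small Novikov windows, the symplectic cohomology with support on a contact-type domain is described by the cohomology of the domain and the local Floer cohomology of its Reeb components. We give a short proof in the same generality. The only estimates that must be uniform in the Hamiltonian come from averaging a Floer cylinder, once over squares and once over circles. We also recover his formulas for restriction maps.

## 1. The theorem

Let $(M,\omega)$ be a connected semipositive symplectic manifold, either closed or geometrically of finite type. Coefficients are integral. Let $K\subset M$ be a compact domain with nonempty contact-type boundary. Let $\theta$ be a primitive of $\omega$ near $\partial K$ whose Liouville field points outward. In a collar, $\theta=r\alpha$ and $\partial K=\{r=1\}$.

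As in [G], we orient closed Reeb orbits by minus the Reeb field, and assume that they form path components that are isolated in the loop space. These *Reeb components* may be arbitrarily degenerate. A component $\gamma$ has a period $\tau_\gamma=-\int_\gamma\theta$, a class $[\gamma]\in H_1(\partial K;\mathbb Z)$, and a local Floer cohomology group $SH_{uw}(\gamma)$, recalled in §2. By Arzelà–Ascoli, each component is compact, and only finitely many have period below a given bound. We add one component $o$ for the constant orbits, with
$$\tau_o=0,\qquad [o]=0,\qquad SH_{uw}(o)=H^*(K).$$

Multiplication by $T^{t+\delta}$ identifies the Novikov window $\Lambda_{[t,t+\delta)}=T^{-t-\delta}\Lambda_{>0}/T^{-t}\Lambda_{>0}$ with
$$L_\delta=\Lambda_{>0}/T^\delta\Lambda_{>0}=\bigoplus_{0<\lambda\le\delta}\mathbb Z\,T^\lambda .$$
So the position of the window plays no role. We write $SC_\delta(K)$ and $SH_\delta(K)$ for $SC^*_{M,[t,t+\delta)}(K)$ and its cohomology. Put
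$$\operatorname{gap}(a)=\inf\{|\tau_\gamma-\tau_{\gamma'}| : \tau_\gamma\le a,\ [\gamma']=[\gamma],\ \tau_{\gamma'}\ne\tau_\gamma\}\in(0,\infty].$$

**Theorem A** (Groman [G, Theorem 2]). *There is $\hbar>0$ with the following properties.*

1. *For $\delta\le\hbar$, the complex $SC_\delta(K)$ is graded by $H_1(\partial K;\mathbb Z)$ and filtered by action.*
2. *For every $a>0$ and $\delta\le\delta(a):=\min\{\hbar,\operatorname{gap}(a)\}$, there are a splitting of $\Lambda_{\ge0}$-modules and a canonical isomorphism*
$$SH_\delta(K)=SH^{\le a}_\delta(K)\oplus SH^{>a}_\delta(K),\qquad \Psi:\bigoplus_{\tau_\gamma\le a}SH_{uw}(\gamma)\otimes L_\delta\xrightarrow{\ \sim\ }SH_\delta^{\le a}(K).$$

### Previous work

In exact manifolds, thin action windows were identified with local Floer homology in [CFHW] and, for degenerate families, by McLean [M]. A general ambient manifold causes two problems. There is no action functional. Also, the Hamiltonians must level off within a short collar, which creates extra "outer" orbits. These can be discarded under index assumptions (see [S]), but Theorem A makes no such assumptions.

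To my knowledge, the only proof of Theorem A is Groman's. It uses:

- Gromov's graph construction, the monotonicity lemma, a ball-packing estimate and a slicing lemma, to show that low-energy cylinders have trivial relative class;
- an integrated maximum principle and an action-tracking argument, to remove the outer orbits;
- a loop-coercivity estimate giving energy barriers around Reeb components, uniform as the Hamiltonians develop a corner (the main analytic input of [G]);
- an algebraic lemma on colimits of truncated complexes.

The later paper [G3], on Liouville domains, again uses packing and the maximum principle.

### What is new

Only the proof is new. We keep Groman's idea that low energy forces a trivial relative class, and replace all four ingredients.

The first becomes Lemma 1, which adapts the mollification argument of Schoen–Uhlenbeck [SU] and Brezis–Nirenberg [BN]. The second becomes Lemma 2, a one-variable estimate for the mean of a cutoff function. It is related to the crossing estimates of Usher [U] and Hein [H], and it uses a standard comparison of the action with $\theta(X_H)$, found in [CF] and [G]. Neither lemma uses elliptic estimates or almost complex structures of contact type.

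The last two ingredients are not needed. We observe that the truncated complex is *graded* by $\mathbb R$, and each graded piece can be computed one smooth Hamiltonian at a time.

Theorem A is proved in §§3–5. Section 6 gives an intrinsic formula for $\Psi$ and deduces the restriction formulas of [G, Theorems 3 and 4]. We do not reprove the uniform barriers themselves, which [G] also uses in families, or the application to torus fibrations.

## 2. Standard Floer theory

### Conventions

We use the usual Floer package [HS, V], with $\omega(X_F,\cdot)=dF$. A *datum* is a family $(F_{s,t},J_{s,t})$ with $\partial_sF\ge0$, independent of $s$ for large $|s|$. We usually suppress $J$, which may vary along any path of Hamiltonians below.

A *solution* is a finite-energy map $u:\mathbb R\times S^1\to M$ with $\partial_su+J(\partial_tu-X_F)=0$. It has an input $x$ at $s=-\infty$, an output $y$ at $s=+\infty$, slices $u_s=u(s,\cdot)$, and energy
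$$E(u)=\iint\big(|\partial_su|_J^2+(\partial_sF)(u)\big)\,ds\,dt=\int u^*\omega+\int F_+(y)\,dt-\int F_-(x)\,dt. \tag{1}$$

For a regular Hamiltonian $F$, the complex $CF_\delta(F)$ has $\mathbb Z$-basis $T^\lambda x$, where $x$ is a 1-periodic orbit and $0<\lambda\le\delta$. Differentials and continuation maps count solutions with coefficient $\pm T^{E(u)}$. Only solutions with $E(u)<\delta$ contribute.

Let $H_K$ be $0$ on $K$ and $+\infty$ elsewhere. For regular $F_1<F_2<\cdots$ converging to $H_K$, the complex $SC_\delta(K)$ is the telescope of the $CF_\delta(F_n)$. Completion has no effect after truncation. Thus $SH_\delta(K)=\varinjlim HF_\delta(F_n)$, which is also the colimit over all regular $F$ that are negative on $K$.

If $M$ is open, we fix the behaviour at infinity as in [G]. Outside a compact set, $J$ is a fixed geometrically bounded structure and every Hamiltonian equals $G+\text{const}$. Here $G\ge0$ is proper and vanishes on a large compact domain. It has no 1-periodic orbits outside that domain, and $X_G$ is as $C^1$-small as we wish. The complexes are then well defined [G2, GV]. If $M$ is closed, put $G=0$.

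For a loop $x$ that is constant or lies in the domain of a primitive $\theta$, set
$$\mathcal A_F(x)=-\int x^*\theta-\int F(x)\,dt,$$
where the first term is zero for constant loops. We write $\mathcal A(x)$ when $F$ is clear.

### Local Floer cohomology

We recall the classical construction [F; P; M, §2.3]. It concerns one fixed smooth Hamiltonian, and its constants may depend on that Hamiltonian.

Let $H$ be autonomous. Let $P$ be a compact union of 1-periodic orbits, with a thin neighbourhood $U$ whose closure meets no other such orbit. Call $(H,P)$ an *isolated pair* in either of two cases:

- (i) $\omega$ has a primitive on $U$, and all orbits in $P$ have the same action.
- (ii) $P$ is a domain, $H$ is constant on $P$, and $H$ has positive outward derivative just outside $P$. Here we use only perturbations whose orbits in $U$ are constant.

Suppose data converge to $H$ in $C^\infty$ and solutions $u_k$ have $E(u_k)\to0$. No bubble can form, so any sequence of $s$-translates subconverges to a 1-periodic orbit of $H$. No such orbit meets $\partial U$. This has the following standard consequences.

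**(L1)** There is $e>0$ such that, for data close to $H$, every solution with input in $U$ and $E(u)<e$ stays in $U$. Call these solutions *local*. They satisfy $E(u)=\mathcal A(x)-\mathcal A(y)$, by Stokes in case (i) and because all slices are short in case (ii). So their energy tends to zero as the data tend to $H$.

**(L2)** Local solutions define complexes $CF^{loc}(F,P)$ over $\mathbb Z$ and continuation maps between them. These maps are quasi-isomorphisms, since adding a small constant to $F$ changes no equation and permits continuation in the opposite direction. The resulting group is $HF^{loc}(H,P)$. Consider a *path* of isolated pairs, meaning a continuous family for which $U$ can be chosen locally independent of the parameter. Composing local continuation maps along it gives a homotopy-invariant *transport* isomorphism $\iota$.

**(L3)** In case (ii), local solutions for $t$-independent data are $t$-independent. The local complexes and continuation maps are then those of Morse theory on $U$, and $HF^{loc}(H,P)=H^*(P)$. This is the usual Floer–Morse comparison [F; SZ, §7; HS, §7]: the field $\partial_tu$ solves the linearized equation, whose zeroth-order term is small, so Wirtinger's inequality on the short slices forces it to vanish.

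Now let $H=h(r)$ near a level where $h'=\tau_\gamma$ and $h''>0$. Let $P_\gamma$ be the copy of the image of $\gamma$ in that level. By definition $SH_{uw}(\gamma)=HF^{loc}(H,P_\gamma)$, with different choices identified by transport.

## 3. Hamiltonians and the constant $\hbar$

Fix a collar and a shell inside it,
$$N=\{1-w\le r\le1+3w\},\qquad W=\{1+w\le r\le1+2w\}.$$
Fix a smooth $\phi:M\to[0,1]$ that is a function of $r$ on $W$, equals $0$ on the side of $W$ containing $K$, and equals $1$ on the other side.

### Models

A *model of slope $b$* is a smooth Hamiltonian $H$ equal to $h(r)$ on $N$, to $h(1-w)$ on $K\setminus N$, and to $h(1+3w)+G$ outside $K\cup N$. We require $h(1)<0$ and, for some $1-w<r_0\le1<r_1<1+w$:

- $h'=0$ for $r\le r_0$;
- $h''>0$ on $(r_0,r_1)$;
- $h'=b$ on $[r_1,1+2w]$;
- $h'>0$ on $[1+2w,1+3w)$.

Models form a convex set and are cofinal among Hamiltonians negative on $K$.

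On $N$ we have $-\theta(X_H)-H=rh'-h$, which is the action of an orbit at radius $r$. Convexity gives $h(r)<b(r-1)$ on the linear part. Hence
$$-\theta(X_H)-H>b\qquad\text{on }\{r_1\le r\le1+2w\}\supset W. \tag{2}$$

On the inner side of the linear part, the orbits form the isolated sets $P_\gamma$ with $\tau_\gamma<b$. These include $P_o=K\setminus\{r>r_0\}$. The action of $P_\gamma$ is $A_H(\tau_\gamma)$, where
$$A_H(\tau)=\max_{|r-1|\le w}\big(r\tau-h(r)\big)>\tau. \tag{3}$$
As $H$ increases to $H_K$, the slope tends to infinity and $A_H(\tau)$ decreases to $\tau$.

### Constants

Fix a complete metric $g$ with positive injectivity radius, and write $|\cdot|$ for its norm. Fix $B\ge1$ such that $|v|\le B|v|_J$ for all almost complex structures used. These may range over a small neighbourhood of one geometrically bounded structure, or over a bounded ball as in [G]. Let $C\ge1$ bound $|\theta|$ and $|d\phi|$ on $N$.

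Give $X=M/N$ the metric
$$d(p,p')=\min\{d_g(p,p'),\ d_g(p,N)+d_g(p',N)\}.$$
Small balls missing the base point are Riemannian balls. Small balls centred at the base point are cones on $\partial N$. So there is $\rho_0>0$ with this property:

> $(\ast)$ For $\rho\le\rho_0$, every subset of $X$ of diameter at most $\rho$ lies in a contractible subset of diameter at most $4\rho$.

Set
$$\kappa=\min\Big\{\frac{\rho_0}{800},\frac1{7C}\Big\},\qquad \hbar=\frac{\kappa^2}{B^2},$$
and take $G$ with $|X_G|\le\kappa$.

### Admissible data

A datum is *admissible of slope at least $b$* if:

- for each $s$ there is a model $H$ of slope at least $b$ with $|F_{s,t}-H|<\kappa$ and $|X_{F_{s,t}}-X_H|<\kappa$;
- each 1-periodic orbit of $F_\pm$ is nondegenerate, and is constant or contained in $N$.

Such an orbit $x$ has an action. It also has a class $[x]\in H_1(N)=H_1(\partial K)$, taken to be zero if $x$ is constant.

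Every model is a limit of regular admissible Hamiltonians. First make it Morse by a small autonomous perturbation. This creates only constant orbits near its critical set, where the Hessian vanishes. Then perturb near the nonconstant orbits, which lie in the interior of $N$. Regularity can be achieved without moving the orbits. Since models form a convex set, two such Hamiltonians $F<F'$ are joined by a regular admissible homotopy close to the linear one.

Let $u$ be a solution with $E(u)<\hbar$, and put $q=B|\partial_su|_J$. Then
$$|\partial_su|\le q,\qquad|\partial_tu-X_F|\le q,\qquad\iint q^2<\kappa^2. \tag{4}$$
The next section uses Floer's equation only through (4) and the energy identity.

## 4. Two averaging lemmas

**Lemma 1.** *Let $u$ be a solution from $x$ to $y$ for an admissible datum, with $E(u)<\hbar$. Then*
$$[x]=[y],\qquad E(u)=\mathcal A(x)-\mathcal A(y).$$
*Moreover, $\mathcal A_{F_s}(u_s)\le\mathcal A(x)$ whenever $u_s$ lies in $N$.*

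*Proof.* Let $v:[-\infty,\infty]\times S^1\to X$ be the projection of $u$. It is constant on each end, so it defines a sphere. We show that this sphere is null-homotopic.

Off $N$ we have $|X_F|\le2\kappa$. By (4), the $s$-lines and $t$-lines of $v$ therefore have speed at most $q$ and $q+2\kappa$ respectively. Let $Q$ be a square of side $\rho\le1$. Join two points of $Q$ by a horizontal and a vertical segment, and average over both points. Cauchy–Schwarz gives
$$\frac1{\rho^4}\int_Q\int_Qd(v(z),v(z'))\,dz\,dz'\le\frac1\rho\int_Q(2q+2\kappa)\le2\|q\|_{L^2}+2\kappa\le4\kappa=:\varepsilon. \tag{5}$$

Embed $X$ isometrically in a Banach space by the Kuratowski embedding. Let $V(s,t,\rho)$ be the mean of $v$ over $[s,s+\rho]\times[t,t+\rho]$, with $V(\cdot,\cdot,0)=v$. This map is continuous, and by (5) each value lies within $\varepsilon$ of a point of $X$. It is constant on each end $s=\pm\infty$.

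At $\rho=1$ the square wraps around the cylinder, so $V$ is independent of $t$. Collapsing the circles $\rho=1$ turns $V$ into a map of the ball $[-\infty,\infty]\times D^2$ whose boundary is our sphere.

We push this ball into $X$. Triangulate it so that the image of each simplex has diameter at most $\varepsilon$. Keep $V$ on the boundary, and move the image of each interior vertex into $X$ by at most $\varepsilon$. Use $(\ast)$ to fill in the interior edges, triangles and tetrahedra in turn. This is possible because their boundaries have diameter at most $3\varepsilon$, $24\varepsilon$ and $192\varepsilon\le\rho_0$ respectively.

Thus $[u]=0$ in $H_2(X)=H_2(M,N)$. Its boundary $[y]-[x]$ vanishes. So does its pairing with the relative class of $(\omega,\theta)$, which says
$$\int u^*\omega=\int y^*\theta-\int x^*\theta.$$
With (1), this gives the formula for $E(u)$.

If $u_s$ lies in $N$, apply the same argument to $u$ on $(-\infty,s]\times S^1$, extending $v$ by the base point. It shows that $\mathcal A(x)-\mathcal A_{F_s}(u_s)$ is the energy of this half-cylinder, which is nonnegative. ∎

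For a loop $\ell$, put $m(\ell)=\int_0^1\phi(\ell(t))\,dt$. Call $\ell$ *inner* if $m(\ell)<\frac13$, and *outer* if $m(\ell)>\frac23$.

**Lemma 2.** *In Lemma 1, suppose that the datum has slope at least $b$ and that $\mathcal A(x)<b-1$. Then $x$ and $y$ are both inner or both outer. In the second case, $m(u_s)>\frac13$ for all $s$.*

*Proof.* Fix $s$, and let $H$ be the model close to $F_s$. Consider a loop $\ell$ with
$$m(\ell)\in[\tfrac13,\tfrac23],\qquad\int|\dot\ell-X_{F_s}|\,dt\le\kappa.$$
Then $\int|\dot\ell-X_H|\,dt\le2\kappa$. Since $d\phi(X_H)=0$, the oscillation of $\phi$ along $\ell$ is at most $2C\kappa<\frac13$. So $0<\phi<1$ on $\ell$, and $\ell$ lies in $W$. By (2),
$$\mathcal A_{F_s}(\ell)\ge\int\big(-\theta(X_H)-H\big)(\ell)\,dt-2C\kappa-\kappa>b-1.$$

By Lemma 1, none of $x$, $y$ or the slices $u_s$ can be such a loop. Hence each of $x,y$ is inner or outer. Also, by (4), the function $p(s)=\int q(s,t)\,dt$ exceeds $\kappa$ whenever $m(u_s)\in[\frac13,\frac23]$.

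We have $|\frac d{ds}m(u_s)|\le Cp(s)$. If $m(u_s)$ crossed $[\frac13,\frac23]$ during an interval $I$, then
$$\iint q^2\ge\int_Ip^2\ge\kappa\int_Ip\ge\frac\kappa{3C}>\kappa^2,$$
contradicting (4). ∎

## 5. Proof of Theorem A

**Step 1: the grading.** Choose models $H_n$ increasing to $H_K$, with $H_{n+1}>H_n+\phi$. Choose regular admissible $F_n$ close to $H_n$. Join consecutive ones by regular admissible homotopies with
$$\partial_sF\ge\beta'(s)\,\phi, \tag{6}$$
where $\beta$ increases from $0$ to $1$. The homotopy $F_n+\beta(s)(F_{n+1}-F_n)$, slightly perturbed where $\beta'>0$, has this property.

Give the generator $T^\lambda x$ the *weight*
$$(c,\xi)=(\lambda+\mathcal A(x),\,[x])\in\mathbb R\times H_1(\partial K;\mathbb Z).$$
Let $\delta\le\hbar$. By Lemma 1, differentials and continuation maps preserve weight and do not increase action. **This proves part 1.**

The part of weight $(c,\xi)$ has basis
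$$T^{c-\mathcal A(x)}x,\qquad[x]=\xi,\quad\mathcal A(x)\in[c-\delta,c).$$
Two admissible sequences can be interleaved by admissible continuation maps. So the decomposition $SH_\delta(K)=\bigoplus SH^{c,\xi}$ does not depend on the sequence. We now fix $(c,\xi)$. In computing $SH^{c,\xi}$, we may take each $F_n$ as close to $H_n$ as we wish.

**Step 2: outer orbits die.** Once the slopes exceed $c+1$, Lemma 2 splits the weight-$(c,\xi)$ complex as $\operatorname{In}(F)\oplus\operatorname{Out}(F)$. Admissible continuation maps preserve this splitting.

Suppose a continuation solution from $F_n$ to $F_{n+1}$ has an input in $\operatorname{Out}(F_n)$ and $E(u)<\delta$. Then (1), (6) and Lemma 2 give
$$E(u)\ge\int\beta'(s)\,m(u_s)\,ds\ge\tfrac13>\hbar,$$
a contradiction. So the continuation map vanishes on $\operatorname{Out}(F_n)$, and
$$SH^{c,\xi}=\varinjlim H^*(\operatorname{In}(F_n)).$$

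**Step 3: inner orbits give local complexes.** Let
$$\Gamma=\{\gamma:[\gamma]=\xi,\ \tau_\gamma\in[c-\delta,c)\}.$$
Assume that all members of $\Gamma$ have the same period. The empty set is allowed.

Call a model $H$ *fine* if its slope exceeds $c+1$ and, for each period $\tau<c$, the interval $(\tau,A_H(\tau)]$ contains neither $c-\delta$ nor $c$. By (3), $H_n$ is fine for large $n$, and so is every model on the segment between two fine models $H<H'$.

For a fine $H$, a set $P_\gamma$ of class $\xi$ has action in $(c-\delta,c)$ if $\gamma\in\Gamma$, and outside $[c-\delta,c]$ otherwise. Every orbit of $H$ outside the sets $P_\gamma$ either has $m=1$ or has action greater than $c+1$, by (2).

Let $F$ be regular, admissible and close to $H$. Its orbits are close to orbits of $H$. So $\operatorname{In}(F)$ is generated exactly by the orbits near the $P_\gamma$ with $\gamma\in\Gamma$.

These orbits all have nearly the same action. By Lemma 1, any solution counted between them has energy tending to zero as $F\to H$. By (L1), it is local. Conversely, local solutions have energy below $\delta$ for $F$ close to $H$. Hence
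$$\bigoplus_{\gamma\in\Gamma}CF^{loc}(F,P_\gamma)\longrightarrow\operatorname{In}(F),\qquad x\longmapsto T^{c-\mathcal A(x)}x, \tag{7}$$
is an isomorphism of complexes. For the same reason, it intertwines local and global continuation maps for homotopies close to $H$.

Now let $H<H'$ be fine. The segment between them is compact, so on cohomology the continuation map factors into finitely many such short steps. Under (7) it is therefore the transport of (L2). That is the identity of $\bigoplus_\Gamma SH_{uw}(\gamma)$, by definition for Reeb components and by (L3) for $o$. Step 2 now gives
$$\bigoplus_{\gamma\in\Gamma}SH_{uw}(\gamma)\xrightarrow{\ \sim\ }SH^{c,\xi}. \tag{8}$$
Any two fine models lie below a third. So (8) is independent of the model, the perturbation, the almost complex structure and the cofinal sequence.

**Step 4: summing over weights.** Let $\delta\le\delta(a)$. Let $\tau_\xi^+$ be the least period greater than $a$ in class $\xi$, or $\infty$ if there is none. Define
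$$SH_\delta^{\le a}(K)=\bigoplus_{c\le\tau^+_\xi}SH^{c,\xi},\qquad SH_\delta^{>a}(K)=\bigoplus_{c>\tau^+_\xi}SH^{c,\xi}.$$
Since $\delta\le\operatorname{gap}(a)$, the sets $\Gamma$ in the second sum contain only periods greater than $a$. In the first sum, all members of $\Gamma$ have the same period, which is at most $a$. So (8) applies there.

A component $\gamma$ belongs to $\Gamma$ exactly for the weights $(\tau_\gamma+\lambda,[\gamma])$ with $0<\lambda\le\delta$. Summing (8) therefore gives an isomorphism $\Psi$ onto $SH_\delta^{\le a}(K)$. On a local cocycle for $F_n$, with $n$ large, it is
$$\Psi\Big(\Big[\sum n_xx\Big]\otimes T^\lambda\Big)=\Big[\sum n_xT^{\lambda+\tau_\gamma-\mathcal A(x)}x\Big].$$

This formula commutes with $T^\mu$, $\mu\ge0$, when $\lambda+\mu\le\delta$. When $\lambda+\mu>\delta$, multiplication by $T^\mu$ kills both sides, because $\mathcal A(x)\to\tau_\gamma$ as $n\to\infty$. So $\Psi$ is $\Lambda_{\ge0}$-linear and its image is a submodule. The other summand is a submodule because $T^\mu$ raises $c$. The formula also shows that $\Psi$ respects cohomological degrees and is compatible with shrinking $\delta$. **This proves part 2.** ∎

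## 6. An intrinsic formula, and restriction maps

Let $(H,P)$ be any isolated pair of action $A$, with $H\le0$ on $K$. Let $\delta\le e$, with $e$ as in (L1), and let $c>A$. Take a regular $F$ close to $H$ and negative on $K$.

Every counted solution with input near $P$ is local. So $x\mapsto T^{c-\mathcal A(x)}x$ is a chain map $CF^{loc}(F,P)\to CF_\delta(F)$ that commutes with short continuations. Any two such $F$ dominate a third that is close to $H$. Taking $c=A+\lambda$ on the coefficient of $T^\lambda$, we obtain a well-defined map
$$j_{H,P}:HF^{loc}(H,P)\otimes L_\delta\to SH_\delta(K).$$
By construction, it commutes with restriction to smaller domains.

**Lemma 3.** *Let $(H_\sigma,P_\sigma)$, $0\le\sigma\le1$, be a path of isolated pairs with $H_\sigma\le0$ on $K$. Suppose their actions, computed with one primitive, satisfy $A_\sigma\le A_0$. Then for all small $\delta$,*
$$j_{H_0,P_0}=T^{A_0-A_1}\,j_{H_1,P_1}\circ\iota .$$

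*Proof.* By compactness, one $e$ serves for the whole path. Fix $c>A_0$ and transport a class along the path. Its image in $SH_\delta(K)$ under $x\mapsto T^{c-\mathcal A(x)}x$ is locally constant in $\sigma$, because data close to $H_{\sigma'}$ are close to $H_\sigma$ when $\sigma'$ is near $\sigma$. Comparing the two ends gives the formula. ∎

Say that $H$ *touches* a Reeb component $\gamma$ if $H\le0$ on $K$ and, near the image of $\gamma$,
$$H=h(r),\qquad h(1)=0,\quad h'(1)=\tau_\gamma,\quad h''(1)>0.$$
Say that $H$ touches $o$ if $H=0$ on $K$ and $H=h(r)$ with $h'>0$ just outside $K$. In both cases $P_\gamma$ has action $\tau_\gamma$. Write $\Psi_\gamma$ for the restriction of $\Psi$ to the summand of $\gamma$.

**Proposition 4.** *If $H$ touches $\gamma$, then $\Psi_\gamma=j_{H,P_\gamma}$ for all small $\delta$.*

*Proof.* Touching Hamiltonians form a convex set. By Lemma 3, we may therefore assume that $H-\epsilon$ is a model of slope greater than $\tau_\gamma+2$ for every $\epsilon>0$. Then $A_H(\tau)<A_H(\tau_\gamma)=\tau_\gamma$ for each period $\tau<\tau_\gamma$. So if $\delta$ is small and $c\in(\tau_\gamma,\tau_\gamma+\delta]$, the model $H-\epsilon$ is fine for small $\epsilon$. Both maps are then given by (7). ∎

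In small windows, $\Psi$ is thus also independent of $N$, $g$ and $B$. It is independent of the datum at infinity as well. A comparison homotopy between two such data can be taken constant near $P_\gamma$. The compactness argument for (L1) confines its low-energy solutions starting there, so it acts as the identity on the local complex.

**Theorem B** (Groman [G, Theorems 3 and 4]). *Let $K'\subset K$ be domains as in Theorem A, with possibly unrelated primitives $\theta'$ and $\theta$. Let $\Psi'$ be the isomorphism for $K'$, and let $\operatorname{res}$ be the restriction map. Each of the following holds for all sufficiently small $\delta$.*

1. *If the image of a Reeb component $\gamma$ is disjoint from $K'$, then $\operatorname{res}\circ\Psi_\gamma=0$.*
2. *Let $(\Sigma^\sigma,\theta^\sigma)$ be a smooth family of germs of contact-type hypersurfaces from $(\partial K,\theta)$ to $(\partial K',\theta')$. Let $\gamma^\sigma\subset\Sigma^\sigma$ be a compact family of Reeb components, isolated among the closed orbits of the family. Suppose $K'$ lies on the inner side of $\Sigma^\sigma$ near $\gamma^\sigma$. Suppose also that $A_\sigma=-\int_{\gamma^\sigma}\vartheta$ satisfies $A_\sigma\le A_0$, for one primitive $\vartheta$ defined near all the $\gamma^\sigma$. Then*
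$$\operatorname{res}\circ\Psi_{\gamma^0}=T^{A_0-A_1}\,\Psi'_{\gamma^1}\circ\iota.$$
3. *On $H^*(K)\otimes L_\delta$, the map $\operatorname{res}$ is ordinary restriction to $H^*(K')\otimes L_\delta$.*

*Proof.* (1) Let $H$ touch $\gamma$. Let $\chi$ be a cutoff equal to $1$ near $\gamma$ and supported off $K'$. Apply Lemma 3, for the domain $K'$, to the path $H+\sigma\chi$. The action drops by $1$, and $T^1$ acts as zero.

(2) Let $r_\sigma$ be the radial coordinate of $(\Sigma^\sigma,\theta^\sigma)$, and $\tau_\sigma$ the period of $\gamma^\sigma$. Put
$$H_\sigma=\chi_\sigma\cdot\big(\tau_\sigma(r_\sigma-1)+(r_\sigma-1)^2\big)+G,$$
where $\chi_\sigma\ge0$ has small support and equals $1$ near $\gamma^\sigma$. This gives a path of isolated pairs of action $A_\sigma$, with $H_\sigma\le0$ on $K'$. Its ends touch $\gamma^0$ for $K$ and $\gamma^1$ for $K'$. Apply Lemma 3 and Proposition 4.

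(3) Let $H$ and $f+G$ touch the constant components of $K$ and $K'$ respectively, with $f>0$ off $K'$. Put $H_\eta=H+\eta f$ for $\eta>0$. Just outside $K'$, the Liouville field of $\theta'$ increases $f$ strictly. It increases $H$ weakly, because the two boundaries are tangent wherever they meet. So $(H_\eta,K')$ is an isolated pair, joined linearly to $(f+G,K')$. Hence $j_{H_\eta,K'}=\Psi'_o$ for small $\delta$.

Fix $\eta$ so small that (L1) and (L3) for $(H,K)$ apply to the homotopy from $H$ to $H_\eta$. For perturbations $F,F'$ of its ends, the continuation map is
$$T^{c+F(x)}x\longmapsto\sum_y n_{xy}\,T^{c+F'(y)}y,$$
where $(n_{xy})$ is Morse continuation on a thickening $U$ of $K$. Take $\delta$ below the least positive critical value of $H_\eta$ in $U$. The terms with $y$ away from $K'$ then vanish. Discarding them is the Morse model of the restriction $H^*(K)=H^*(U)\to H^*(K')$. ∎

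The "common components" of [G, Theorem 3] are case (2) with $A_\sigma$ constant: first interpolate the two primitives on $\partial K$, then follow the given radial front.

The monotone isotopies of [G, Theorem 4] are case (2) with nested domains and a single primitive. There $A_\sigma\le A_0$ is automatic unless $SH_{uw}(\gamma^0)=0$, in which case there is nothing to prove. Indeed, for a fixed increasing convex profile $h$, the function $h(r_\sigma)$ increases with $\sigma$. A nonzero local continuation map requires a local solution. Its energy is nonnegative, so the action, and hence the period, cannot increase.
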